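\documentclass[reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\ft{\mathfrak{t}}
\newcommand\Z{\mathbf{Z}}
\newcommand\C{\mathbf{C}}
\newcommand\U{\mathbf{U}}
\newcommand\SU{\mathbf{SU}}
\newcommand\SO{\mathbf{SO}}
\newcommand\Spin{\mathbf{Spin}}
\newcommand\ca{\mathscr}
\newcommand\X{\mathscr{X}}
\newcommand\e{\mathbf{e}}
\newcommand\Dirac{\textit{\DH}}
\newcommand\pt{\mathrm{pt}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ind{index}

\begin{document}

\title[Bezoutians, duality and multiplets]{Bezoutians, duality and
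multiplets in equivariant K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a compact connected Lie group $G$ act on a compact space $X$, and
let $H$ be a closed connected subgroup of maximal rank.  We give short
proofs of the relative duality theorem and the multiplet theorem of
Landweber and Sjamaar for the twisted $H$-equivariant K-groups of $X$.
Both come from comparing two K-classes on the flag variety at the
fixed points of a maximal torus.  Duality needs one further
ingredient, the Bezoutian determinant of the fundamental invariants of
the Weyl group.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Atiyah \cite{atiyah} observed that a K-class which is equivariant
under a compact connected Lie group $G$ can be recovered from its
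restriction to a maximal torus $T$ by integrating over the flag
variety $G/T$.  Describing all $T$-equivariant classes in terms of
$G$-equivariant ones proved harder.  For $\pi_1(G)$ torsion-free it
was accomplished by the K\"unneth theorem of Hodgkin \cite{hodgkin},
Snaith \cite{snaith}, McLeod \cite{mcleod}, and Rosenberg and Schochet
\cite{rosenberg-schochet}, which builds on the theorem of Pittie
\cite{pittie} and Steinberg \cite{steinberg-pittie} that $R(T)$ is
free over $R(G)$.

Landweber and Sjamaar \cite{ls} used these results to prove two
theorems on a closed connected subgroup $H$ of maximal rank and a
compact $G$-space $X$.  The aim of this paper is to prove both
theorems directly and in their original generality.  We need only the
structure theory of compact Lie groups, the Thom isomorphism, and the
general properties of pushforward maps.  The K\"unneth isomorphism for
$H$ becomes a corollary.

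The relative duality theorem, Theorem \ref{theorem;duality}, asserts
that for $\pi_1(G)$ torsion-free the $K_G^*(X)$-valued intersection
pairing on the twisted $H$-equivariant K-groups of $X$ is nonsingular.
The proof in \cite{ls}, like that of Harada, Landweber and Sjamaar
\cite{hls} for $H=T$, combines the Pittie-Steinberg and K\"unneth
theorems with the duality theorem for $R(T)$ of Kazhdan and Lusztig
\cite{kazhdan-lusztig}.  The shortest other route known to us comes
from algebraic K-theory; see Panin \cite{panin}, Merkurjev
\cite{merkurjev}, and Chriss and Ginzburg \cite{chriss-ginzburg}.
There one selects a weight for each element of the Weyl group, proves
that the resulting matrix of Weyl characters is invertible, as
Hulsurkar \cite{hulsurkar} in effect did, and compares ranks with the
K-theory of a cellular variety.  We replace these three steps by a
single determinant of order $\dim T$.  It represents the class of a
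point in $G/T$, and its terms give the inverse of the duality map.  No
module basis is constructed and no character formula is used.

The multiplet theorem, Theorem \ref{theorem;gkrs}, asserts that the
alternating sum of a K-theoretic Gross-Kostant-Ramond-Sternberg
multiplet vanishes when the group action is forgotten.  In \cite{ls}
it is deduced from the character identity of \cite{gkrs} by means of
the K\"unneth theorem and descent from a covering group.  Here it
follows, for all $G$ at once, from the anti-invariance of the Weyl
denominator.

The individual ideas are not new.  The link between K\"unneth
formul{\ae} and the class of the diagonal is explained in
\cite[\S\,5.6]{chriss-ginzburg}.  Graham \cite{graham} recognized that
class in cohomology by its values at the fixed points.  Bezoutians are
the standard tool for duality on complete intersections (Scheja and
Storch \cite{scheja-storch}), and the Jacobian formula that we need is
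Steinberg's \cite{steinberg-regular}.  Our passage from $T$ to $H$ is
adapted from \cite[\S\,3.4]{ls}.  What we have not seen elsewhere is
their combination into a proof of these theorems.

We set up the induction maps in \S\,\ref{section;induction}.  The work
is done in \S\,\ref{section;flag}, and the two theorems are read off
in \S\,\ref{section;k}.  Appendix \ref{section;push} lists the facts
about pushforward maps that we quote.  From \cite{ls} we take the
definitions, but we assume none of its results.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two induction maps}\label{section;induction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The theorems are stated in terms of twisted $\Spin^c$-induction, but
our calculations use holomorphic induction.  In this section we recall
both maps and the relation between them.

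\subsubsection*{Notation}

Throughout, $G$ is a compact connected Lie group with maximal torus
$T$, and $H$ is a closed connected subgroup containing $T$.  The
inclusions are $j_G\colon T\to G$, $j_H\colon T\to H$ and $i\colon
H\to G$.  We put $F=G/T$, $M=G/H$ and $\m=\g/\h$, and we fix an
invariant inner product on $\g$.  The letter $X$ denotes a compact
Hausdorff $G$-space.  K-theory is $\Z/2\Z$-graded and has compact
supports, as in \cite{segal}.

The representation ring $R(T)$ is an integral domain with $\Z$-basis
$e^\lambda$, where $\lambda$ runs through the character group $\X(T)$.
We choose positive roots $\ca{R}_G^+$ for $G$, let $\ca{R}_H^+$
consist of those that are roots of $H$, and put
$\ca{R}_M^+=\ca{R}_G^+\setminus\ca{R}_H^+$.  The half-sums of these
sets are $\rho_G$, $\rho_H$ and $\rho_M$.  We give $\g/\ft$, $\h/\ft$
and $\m$ the $T$-invariant complex structures whose weights are these
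three sets.  The Weyl groups are $W_G$ and $W_H$, and
$$W^H=\{\,w\in W_G\mid w(\ca{R}_H^+)\subseteq\ca{R}_G^+\,\}.$$
The group $W_G$ is the disjoint union of the cosets $W_Hw^{-1}$ with
$w\in W^H$.  We put
$$\Delta_G=\prod_{\alpha\in\ca{R}_G^+}(1-e^{-\alpha})$$
and define $\Delta_H$ likewise.  The Weyl denominator
$e^{\rho_G}\Delta_G$ is anti-invariant, that is,
\begin{equation}\label{equation;anti}
w(\Delta_G)=\det(w)\,e^{\rho_G-w(\rho_G)}\Delta_G
\qquad(w\in W_G).
\end{equation}

\subsection{Holomorphic induction}\label{subsection;holomorphic}

We regard $F$ as the complex manifold $G_\C/B^-$, where $B^-$ is the
Borel subgroup belonging to the negative roots.  Its $T$-fixed points
are the cosets $wT$ with $w\in W_G$, and the tangent weights at $wT$
form the set $w(\ca{R}_G^+)$.

Restriction to $\{T\}\times X$ is an isomorphism $K_G^*(F\times
X)\cong K_T^*(X)$.  We write $b\mapsto\tilde b$ for its inverse.  The
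usual action of $W_G$ on $K_T^*(X)$ is given by
\begin{equation}\label{equation;weyl-action}
w(b)=\tilde b\,|\,\{wT\}\times X.
\end{equation}
\emph{Holomorphic induction} is the map
$$j_{G,!}\colon K_T^*(X)\longrightarrow K_G^*(X),\qquad
j_{G,!}(b)=p_!(\tilde b),$$
where $p_!$ is the pushforward along $p\colon F\to\pt$.  (In \cite{ls}
the subscript $!$ is reserved for formal induction, which we do not
use.)

Let $\hat H$ be a central extension of $H$ by a torus, possibly
trivial, and let $\hat T$ be the preimage of $T$.  Then $\hat H$ is a
compact connected group with maximal torus $\hat T$ and flag variety
$H/T$.  It acts on $X$ and on $F$ through $H$.  We denote its
restriction and holomorphic induction maps by
$$
j_H^*\colon K_{\hat H}^*(X)\longrightarrow K_{\hat T}^*(X),\qquad
j_{H,!}\colon K_{\hat T}^*(X)\longrightarrow K_{\hat H}^*(X).
$$
By (P2) and (P4) of Appendix \ref{section;push} they satisfy
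\begin{equation}\label{equation;atiyah}
j_{H,!}\bigl(c\,j_H^*(a)\bigr)=j_{H,!}(c)\,a,\qquad
j_{H,!}\,j_H^*(a)=a.
\end{equation}

\subsection{Twisted $\Spin^c$-induction}\label{subsection;twist}

Let $\tau$ be a central extension of $H$ by $\U(1)$, with middle term
$H^{(\tau)}$.  The twisted K-group $K_H^*(X,\tau)$ is the summand of
$K_{H^{(\tau)}}^*(X)$ defined by the bundles on which $\U(1)$ acts by
scalar multiplication.  For $X=\pt$ it is written $R(H,\tau)$.  The
\emph{orientation system} $\omega_M$ is the extension obtained by
pulling back $\Spin^c(\m)$ along $H\to\SO(\m)$.

To treat both twists together we take
$$\hat H=H^{(\tau)}\times_HH^{(\omega_M)}.$$
The ring $K_{\hat H}^*(X)$ is graded by the characters $(k,l)\in\Z^2$
of the central subgroup $\U(1)^2$, and its summand of degree $(k,l)$
is $K_H^*(X,k\tau+l\omega_M)$.  The same holds for $\hat T$.  The maps
$j_H^*$ and $j_{H,!}$ preserve this grading, because $\U(1)^2$ acts
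trivially on $H/T\times X$.

Let $S=S^0\oplus S^1$ be the spinor module of $\m$.  In \cite{ls} the
twists $\omega_M$ and $-\omega_M$ are identified by the involution
$[z,g]\mapsto[z^{-1},g]$ of $\Spin^c(\m)$.  We build this in by
letting $\hat H$ act on $S$ through the involution, so that $S$ has
degree $(0,-1)$.  Clifford multiplication $S^0\to S^1$ defines the
symbol class $[\Dirac]\in K_{\hat H}^0(\m)$ of the twisted $\Spin^c$
Dirac operator.  For $a\in K_H^*(X,\omega_M)$ the product $[\Dirac]a$
is an untwisted class in $K_H^*(\m\times X)$.  \emph{Twisted
$\Spin^c$-induction} is the $K_G^*(X)$-linear map
$$
i_*\colon K_H^*(X,\omega_M)\longrightarrow K_G^*(X),\qquad
i_*(a)=\ind_{G/H}([\Dirac]a),
$$
where $\ind_{G/H}$ is the family index of Appendix \ref{section;push}.

As a graded Clifford module $S$ is the exterior algebra
$\Lambda_\C(\m)$.  The spinor action and the natural action of $\hat
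T$ on this space are both compatible with Clifford multiplication, so
by Schur's lemma they differ by a character.  As in
\cite[\S\,2.2]{ls} we call it $e^{\rho_M}\in R(T,\omega_M)$:
\begin{equation}\label{equation;spinor}
\Lambda_\C(\m)\cong S\otimes e^{\rho_M}.
\end{equation}
Consequently the dual Euler class $\e^*=[(S^0)^*]-[(S^1)^*]\in
R(H,\omega_M)$ satisfies
\begin{equation}\label{equation;euler}
j_H^*(\e^*)=e^{\rho_M}\prod_{\alpha\in\ca{R}_M^+}(1-e^{-\alpha})
=e^{\rho_M}\Delta_G/\Delta_H.
\end{equation}

\begin{lemma}\label{lemma;stages}
$j_{G,!}(b)=i_*j_{H,!}(e^{\rho_M}b)$ for all $b\in K_T^*(X)$.
\end{lemma}

\begin{proof}
The Dolbeault symbol classes $[\bar\partial_G]\in K_T^0(\g/\ft)$ and
$[\bar\partial_H]\in K_T^0(\h/\ft)$ are given by Clifford
multiplication on $\Lambda_\C(\g/\ft)$ and $\Lambda_\C(\h/\ft)$.
Since $\g/\ft=\h/\ft\oplus\m$, \eqref{equation;spinor} gives
$[\bar\partial_G]=[\bar\partial_H]\,j_H^*[\Dirac]\,e^{\rho_M}$.  By
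(P4) and (P5),
$$
j_{G,!}(b)=\ind_{G/H}\ind_{H/T}\bigl([\bar\partial_G]b\bigr)
=\ind_{G/H}\Bigl([\Dirac]
\ind_{H/T}\bigl([\bar\partial_H]e^{\rho_M}b\bigr)\Bigr),
$$
and the right-hand side is $i_*j_{H,!}(e^{\rho_M}b)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The flag variety: fixed points and the Bezoutian}
\label{section;flag}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains two independent results.  Proposition
\ref{proposition;fixed} converts identities between Laurent
polynomials into identities between induction maps on an arbitrary
compact $G$-space.  Proposition \ref{proposition;bezout} supplies the
polynomial identity needed for duality.

\subsection{Fixed points}\label{subsection;fixed}

Let $\hat H$ be any central extension of $H$ by a torus.  For $w\in
W^H$ the $H$-orbit of $w^{-1}T$ is the image of the embedding
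$$s_w\colon H/T\longrightarrow F,\qquad hT\longmapsto hw^{-1}T.$$
The $T$-fixed points of this orbit correspond to the coset
$W_Hw^{-1}$.  Hence these orbits are disjoint and together contain all
fixed points of $F$.  Because $\ca{R}_H^+\subseteq
w^{-1}(\ca{R}_G^+)$, the stabilizer of $w^{-1}B^-$ in $H_\C$ is the
negative Borel subgroup of $H_\C$.  Thus $s_w$ is holomorphic, and its
normal weights at $w^{-1}T$ form the set
$w^{-1}(\ca{R}_G^+)\setminus\ca{R}_H^+$.

The following lemma is well known; cf.\ Kostant and Kumar
\cite{kostant-kumar}.

\begin{lemma}\label{lemma;injective}
A class $\kappa\in K_{\hat H}^0(F)$ is zero if its restriction to the
point $w^{-1}T$ is zero in $R(\hat T)$ for every $w\in W^H$.
\end{lemma}

\begin{proof}
Since $K_{\hat H}^0(H/T)\cong R(\hat T)$, the class $\kappa$ vanishes
on each of the above orbits, and so at every fixed point.  By
\eqref{equation;atiyah} it suffices to show that $\kappa$ is zero in
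$K_{\hat T}^0(F)$.

Listing the Bruhat cells by increasing dimension gives closed
$T$-invariant subsets $\emptyset=F_0\subseteq
F_1\subseteq\dots\subseteq F_N=F$.  Each difference $V=F_l\setminus
F_{l-1}$ is equivariantly homeomorphic to a complex $T$-module whose
weights are roots.  Suppose that $\kappa|F_{l-1}=0$.  By the exact
sequence of the pair, $\kappa|F_l$ is the image of a class $\kappa'\in
K_{\hat T}^0(V)$, and $\kappa'$ vanishes at the fixed point $0\in V$.
The Thom isomorphism identifies the restriction map $K_{\hat
T}^0(V)\to R(\hat T)$ with multiplication by $\prod(1-e^{-\beta})$,
where $\beta$ runs over the weights of $V$.  This map is injective, so
$\kappa'=0$ and $\kappa|F_l=0$.  The lemma follows by induction.
\end{proof}

For $H=T$, identities of the next kind are studied in KK-theory by
Block and Higson \cite{block-higson}.

\begin{proposition}\label{proposition;fixed}
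Suppose that finitely many elements $u_k\in R(\hat H)$, $v_k\in R(T)$
and $c_w\in R(\hat T)$ satisfy
\begin{equation}\label{equation;hypothesis}
\sum_kj_H^*(u_k)\,w^{-1}(v_k)=c_w\,w^{-1}(\Delta_G)/\Delta_H
\qquad\text{for all $w\in W^H$.}
\end{equation}
Then for all $b\in K_T^*(X)$ we have, in $K_{\hat H}^*(X)$,
$$
\sum_ku_k\,i^*j_{G,!}(v_kb)
=\sum_{w\in W^H}j_{H,!}\bigl(c_w\,w^{-1}(b)\bigr).
$$
\end{proposition}

\begin{proof}
Let $\tilde c_w\in K_{\hat H}^0(H/T)$ be the class whose value at the
identity coset is $c_w$.  We claim that
\begin{equation}\label{equation;kernel}
\sum_ku_k\tilde v_k=\sum_{w\in W^H}s_{w,!}(\tilde c_w)
\end{equation}
in $K_{\hat H}^0(F)$.  At the point $w^{-1}T$ the left-hand side
restricts to the left-hand side of \eqref{equation;hypothesis}, by
\eqref{equation;weyl-action}.  By (P3) only one term on the right
contributes there, and its value is the right-hand side of
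\eqref{equation;hypothesis}.  So the claim follows from Lemma
\ref{lemma;injective}.

Pull \eqref{equation;kernel} back to $F\times X$, multiply by $\tilde
b$, and apply $p_!$.  By (P1) and (P2) the result is
$$
\sum_ku_k\,i^*j_{G,!}(v_kb)
=\sum_{w\in W^H}(p\circ s_w)_!\bigl(\tilde c_w\,s_w^*(\tilde b)\bigr).
$$
By \eqref{equation;weyl-action} the class $\tilde c_w\,s_w^*(\tilde
b)\in K_{\hat H}^*(H/T\times X)$ restricts to $c_w\,w^{-1}(b)$ over
the identity coset.  Its pushforward to $X$ is therefore
$j_{H,!}(c_w\,w^{-1}(b))$.
\end{proof}

\subsection{The Bezoutian}\label{subsection;bezout}

In this subsection we assume that $\pi_1(G)$ is torsion-free.  Since
$\pi_1(G)$ is the quotient of the cocharacter lattice by the coroot
lattice \cite[\S\,IX.4.6]{bourbaki}, the simple coroots are part of a
basis of the cocharacter lattice.  Let $\lambda_1,\dots,\lambda_n$ be
the dual basis of $\X(T)$.  Each $\lambda_q$ is dominant, and
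$\lambda=\lambda_1+\dots+\lambda_n$ takes the value $1$ on every
simple coroot.  In particular $\lambda-\rho_G$ is $W_G$-invariant.
Put
$$x_q=e^{\lambda_q},\qquad\chi_q=\sum_{\mu\in W_G\lambda_q}e^\mu.$$
Then $R(T)=\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$, and the $\chi_q$ are
$W_G$-invariant Laurent polynomials.  Their Jacobian was calculated by
Steinberg \cite[\S\,8]{steinberg-regular} in the simply connected
case.

\begin{lemma}\label{lemma;jacobian}
$\det(\partial\chi_q/\partial x_r)=\Delta_G$.
\end{lemma}

\begin{proof}
Write $\nu<\lambda$ if $\lambda-\nu$ is a nonempty sum of positive
roots.  By multilinearity,
$$
e^\lambda\det\Bigl(\frac{\partial\chi_q}{\partial x_r}\Bigr)
=\det\Bigl(x_r\frac{\partial\chi_q}{\partial x_r}\Bigr)
=\sum_{\mu_1,\dots,\mu_n}\det(\mu_1,\dots,\mu_n)\,
e^{\mu_1+\dots+\mu_n},
$$
where $\mu_q$ runs over $W_G\lambda_q$ and the last determinant is
taken in the basis $\lambda_1,\dots,\lambda_n$.  This sum is
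anti-invariant.  Since the $\lambda_q$ are dominant, it equals
$e^\lambda$ plus terms with exponents $\nu<\lambda$.  The element
$e^\lambda\Delta_G$ has the same two properties, the first by
\eqref{equation;anti}.

Suppose that the difference of these two elements is nonzero.  Being
anti-invariant, it has a dominant exponent $\nu<\lambda$, and no
reflection fixes $\nu$.  So $\nu$ is at least $1$ on each simple
coroot, which means that $\nu-\lambda$ is dominant.  As $\lambda-\nu$
is a sum of positive roots, the inner product
$(\nu-\lambda,\lambda-\nu)$ is nonnegative.  This forces
$\nu=\lambda$, a contradiction.
\end{proof}

\begin{proposition}\label{proposition;bezout}
There exist finitely many $u_k$, $v_k\in R(T)$ such that for $w\in
W_G$
\begin{equation}\label{equation;bezout}
\sum_ku_k\,w(v_k)=\sum_kv_k\,w(u_k)=
\begin{cases}
\Delta_G&\text{if $w=1$,}\\
0&\text{if $w\ne1$.}
\end{cases}
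\end{equation}
\end{proposition}

\begin{proof}
Introduce a second set of variables $y_1,\dots,y_n$.  The Laurent
polynomial $\chi_q(x)-\chi_q(y)$ vanishes for $y=x$, so
\begin{equation}\label{equation;difference}
\chi_q(x)-\chi_q(y)=\sum_{r=1}^nm_{qr}(x,y)\,(x_r-y_r)
\end{equation}
for certain Laurent polynomials $m_{qr}$ with integer coefficients.
Define $u_k$ and $v_k$ by expanding the \emph{Bezoutian}
$$\det\bigl(m_{qr}(x,y)\bigr)=\sum_ku_k(x)\,v_k(y).$$
The substitution $y_r=w(x_r)$ turns the Bezoutian into
$\sum_ku_k\,w(v_k)$.

Differentiating \eqref{equation;difference} with respect to $x_r$ and
setting $y=x$ gives $m_{qr}(x,x)=\partial\chi_q/\partial x_r$.  So for
$w=1$ the determinant is $\Delta_G$, by Lemma \ref{lemma;jacobian}.
For $w\ne1$ the substitution kills the left-hand side of
\eqref{equation;difference}, because $\chi_q$ is invariant.  The
substituted matrix therefore annihilates the vector with entries
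$x_r-w(x_r)$.  This vector is nonzero and $R(T)$ is a domain, so the
determinant is $0$.  Finally,
$\sum_kv_k\,w(u_k)=w\bigl(\sum_ku_k\,w^{-1}(v_k)\bigr)$.
\end{proof}

\begin{example}\label{example;su2}
For $G=\SU(2)$ we have $\chi=x+x^{-1}$, and the Bezoutian is
$1-x^{-1}y^{-1}$.  It equals $\Delta_G=1-x^{-2}$ at $y=x$ and vanishes
at $y=x^{-1}$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Duality and multiplets}\label{section;k}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Each of the two theorems is now obtained by a substitution in
Proposition \ref{proposition;fixed}.  We keep the notation of
\S\,\ref{section;induction}.  In particular $\tau$ is an arbitrary
central extension of $H$ by $\U(1)$.

\subsection{Relative duality}\label{subsection;duality}

We regard $K_H^*(X,\tau)$ as a $K_G^*(X)$-module by means of $i^*$.
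The pairing to be studied is
$$
\ca{P}_X\colon K_H^*(X,\tau)\times K_H^*(X,\omega_M-\tau)
\longrightarrow K_G^*(X),\qquad\ca{P}_X(a,a')=i_*(aa').
$$
It is \emph{nonsingular} if it identifies each of the two modules with
the $K_G^*(X)$-dual of the other.  We first show how to rebuild a
class from its pairings.

\begin{proposition}\label{proposition;expansion}
Suppose that $\pi_1(G)$ is torsion-free.  There exist finitely many
$U_k\in R(H,\tau)$ and $V_k\in R(H,\omega_M-\tau)$, independent of
$X$, such that
\begin{equation}\label{equation;expansion}
a=\sum_kU_k\cdot i_*(V_ka),\qquad a'=\sum_kV_k\cdot i_*(U_ka')
\end{equation}
for all $a\in K_H^*(X,\tau)$ and $a'\in K_H^*(X,\omega_M-\tau)$.
\end{proposition}

\begin{proof}
Take $u_k$ and $v_k$ from Proposition \ref{proposition;bezout}.  Apply
Proposition \ref{proposition;fixed} with $T$ in the place of both $H$
and $\hat H$, with $c_1=1$, and with $c_w=0$ for $w\ne1$.  Its
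hypothesis holds by \eqref{equation;bezout}, and its conclusion reads
\begin{equation}\label{equation;torus}
b=\sum_ku_k\,j_G^*j_{G,!}(v_kb)\qquad\text{for all $b\in K_T^*(X)$.}
\end{equation}

Extend the identity character of the central circle to a character
$\mu$ of the torus $T^{(\tau)}$.  Then $e^\mu\in R(T,\tau)$, and we
put
$$
U_k=j_{H,!}(e^\mu u_k),\qquad V_k=j_{H,!}(e^{\rho_M}e^{-\mu}v_k).
$$
Given $a$, let $b=e^{-\mu}j_H^*(a)\in K_T^*(X)$.  Lemma
\ref{lemma;stages} and \eqref{equation;atiyah} give
$j_{G,!}(v_kb)=i_*(V_ka)$.  Multiplying \eqref{equation;torus} by
$e^\mu$ we therefore find
$$j_H^*(a)=\sum_ke^\mu u_k\,j_H^*i^*i_*(V_ka).$$
Applying $j_{H,!}$ and using \eqref{equation;atiyah} yields the first
formula.  For the second, replace $\tau$ by $\omega_M-\tau$ and
$e^\mu$ by $e^{\rho_M}e^{-\mu}$, and exchange $u_k$ with $v_k$, as
\eqref{equation;bezout} permits.  This exchanges $U_k$ with $V_k$.
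\end{proof}

The following is the relative duality theorem of \cite[\S\,4.1]{ls}.

\begin{theorem}\label{theorem;duality}
If $\pi_1(G)$ is torsion-free, then $\ca{P}_X$ is nonsingular.  In
particular it induces an isomorphism of $\Z/2\Z$-graded left
$K_G^*(X)$-modules
$$
K_H^*(X,\tau)\cong
\Hom_{K_G^*(X)}\bigl(K_H^*(X,\omega_M-\tau),K_G^*(X)\bigr).
$$
\end{theorem}

\begin{proof}
We take the elements of the $\Hom$ group to be right linear; by graded
commutativity this is the same as left linear with the usual sign
rule.  The map $a\mapsto\ca{P}_X(a,\cdot)$ is left linear and of
degree $0$.  We claim that its inverse is
$\phi\mapsto\sum_k\phi(V_k)\cdot U_k$.  The $U_k$ and $V_k$ are even,
so they commute with all classes.  If $\phi=\ca{P}_X(a,\cdot)$, then
$\sum_k\phi(V_k)\cdot U_k=a$ by the first formula in
\eqref{equation;expansion}.  If $\phi$ is arbitrary and
$a=\sum_k\phi(V_k)\cdot U_k$, then by the second formula
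$$
\ca{P}_X(a,a')=\sum_k\phi(V_k)\,i_*(U_ka')
=\phi\Bigl(\sum_kV_k\cdot i_*(U_ka')\Bigr)=\phi(a').
$$
This proves the claim.  Exchanging $\tau$ with $\omega_M-\tau$ gives
the other half of nonsingularity.
\end{proof}

The same formul{\ae} give the K\"unneth isomorphism on which the
earlier proof was based.

\begin{corollary}\label{corollary;kunneth}
If $\pi_1(G)$ is torsion-free, then multiplication is an isomorphism
$R(H,\tau)\otimes_{R(G)}K_G^*(X)\to K_H^*(X,\tau)$.
\end{corollary}

\begin{proof}
The map $a\mapsto\sum_kU_k\otimes i_*(V_ka)$ is a right inverse by
\eqref{equation;expansion}.  For $u\in R(H,\tau)$ and $b\in K_G^*(X)$
it sends $u\cdot b$ to $\sum_kU_k\cdot i_*(V_ku)\otimes b$.  This
equals $u\otimes b$ by \eqref{equation;expansion} for $X=\pt$, so the
map is also a left inverse.
\end{proof}

\subsection{The multiplet theorem}\label{subsection;multiplet}

From here on $\pi_1(G)$ is arbitrary.  We begin by recalling the
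definition of a multiplet from \cite[\S\,4.2]{ls}.

Applying \eqref{equation;spinor} to the pairs $(G,T)$ and $(H,T)$
gives characters $e^{\rho_G}\in R(T,\omega_{G/T})$ and $e^{\rho_H}\in
R(T,\omega_{H/T})$.  The splitting $\g/\ft=\m\oplus\h/\ft$ identifies
$\omega_{G/T}$ with $\omega_M+\omega_{H/T}$ and $e^{\rho_G}$ with
$e^{\rho_M}e^{\rho_H}$.  Every $a\in K_T^*(X,\omega_{G/T})$ can be
written uniquely as $a=e^{\rho_G}b$ with $b\in K_T^*(X)$, and the Weyl
group acts by
$$w(a)=e^{\rho_G}\,e^{w(\rho_G)-\rho_G}\,w(b).$$
By \eqref{equation;spinor}, the Dirac symbol of $G/T$ times
$e^{\rho_G}$ is the Dolbeault symbol, and likewise for $H/T$.  Twisted
$\Spin^c$-induction from $T$ to $G$ and to $H$ is therefore given by
$$
j_{G,*}(a)=j_{G,!}(b)\in K_G^*(X),\qquad
j_{H,*}(a)=j_{H,!}(e^{\rho_M}b)\in K_H^*(X,\omega_M).
$$
The \emph{multiplet} generated by $a$ consists of the classes
$$
a_w=j_H^*j_{H,*}(w^{-1}(a))\in K_T^*(X,\omega_M)\qquad(w\in W^H).
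$$
Let $f^*\colon K_T^*(X,\omega_M)\to K^*(X,\omega_M)$ be the forgetful
map.

\begin{theorem}\label{theorem;gkrs}
For every $a\in K_T^*(X,\omega_{G/T})$ we have
\begin{equation}\label{equation;gkrs}
\e^*\,i^*j_{G,*}(a)=\sum_{w\in W^H}\det(w)\,j_{H,*}(w^{-1}(a))
\end{equation}
in $K_H^*(X,\omega_M)$.  If $H\ne G$, then $\sum_{w\in
W^H}\det(w)f^*(a_w)=0$.
\end{theorem}

\begin{proof}
In Proposition \ref{proposition;fixed} take the single pair
$u_1=\e^*$, $v_1=1$, and put
$$c_w=\det(w)\,e^{\rho_M}\,e^{w^{-1}(\rho_G)-\rho_G}.$$
By \eqref{equation;euler} and \eqref{equation;anti}, both sides of
\eqref{equation;hypothesis} equal $e^{\rho_M}\Delta_G/\Delta_H$.  The
conclusion of the proposition for $b=e^{-\rho_G}a$ is
\eqref{equation;gkrs}.  Now apply $f^*j_H^*$.  If $H\ne G$, the
product in \eqref{equation;euler} has at least one factor
$1-e^{-\alpha}$, which $f^*$ sends to $0$.  So the left-hand side
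becomes $0$, while the right-hand side becomes
$\sum_w\det(w)f^*(a_w)$.
\end{proof}

For $X=\pt$, \eqref{equation;gkrs} is the character identity of
\cite{gkrs}.  Gamse \cite{gamse} has also derived that case by
collecting the fixed points of $F$ into $W_H$-orbits, using
localization in equivariant cohomology.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Pushforward maps}\label{section;push}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This appendix states the standard facts quoted above.  They concern
untwisted K-theory and involve no condition on fundamental groups.
See \cite{atiyah} and \cite{atiyah-singer} for the constructions and
the index theorem, and \cite{emerson-meyer} or \cite[Appendix~B]{bosw}
for functoriality in the equivariant setting.

Let $L$ be a compact Lie group and $Z$ a locally compact $L$-space.
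An equivariant holomorphic map $g\colon Y\to Y'$ of compact complex
$L$-manifolds has a pushforward $g_!\colon K_L^*(Y\times Z)\to
K_L^*(Y'\times Z)$ of degree $0$, with the following properties.
\begin{itemize}
\item[(P1)]
$(g'\circ g)_!=g'_!\circ g_!$ and $\mathrm{id}_!=\mathrm{id}$.
\item[(P2)]
$g_!$ is natural in $Z$ and in $L$, and $g_!(c\,g^*(c'))=g_!(c)\,c'$.
\item[(P3)]
Let $g$ be an embedding with normal bundle $N$, and let $c\in
K_L^0(Y)$.  Then $g_!(c)$ vanishes on every closed invariant subset
disjoint from $g(Y)$, and
$g^*g_!(c)=c\sum_l(-1)^l[\Lambda^lN^*]$.
\item[(P4)]
If $Y'=\pt$, then $g_!(c)$ is the index of the family of Dolbeault
operators on $Y$ with coefficients in $c$.  If moreover $Y$ is a flag
variety, then $g_!(1)=1$, because the higher cohomology of its
structure sheaf vanishes \cite[\S\,4]{atiyah}.
\end{itemize}

For a closed subgroup $L'$ of $L$, the index of families of elliptic
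symbols on $L/L'$ is a homomorphism
$$
\ind_{L/L'}\colon K_{L'}^*(\mathfrak{l}/\mathfrak{l}'\times Z)\cong
K_L^*\bigl(T(L/L')\times Z\bigr)\longrightarrow K_L^*(Z).
$$
It is the pushforward along the map from the tangent bundle $T(L/L')$
to a point.  Linearity and functoriality of pushforwards take the
following form.
\begin{itemize}
\item[(P5)]
$\ind_{L/L'}$ is natural in $Z$ and in $L$, and commutes with products
by $L$-equivariant classes.  If $L''\subseteq L'\subseteq L$, then
$\ind_{L/L''}=\ind_{L/L'}\circ\ind_{L'/L''}$, where $\ind_{L'/L''}$ is
taken for the $L'$-space $\mathfrak{l}/\mathfrak{l}'\times Z$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Index of Notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\footnotesize\noindent
\begin{tabular}{@{}ll}
$\tilde b$&class on $F\times X$ determined by $b\in K_T^*(X)$,
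\S\,\ref{subsection;holomorphic}\\
$\Delta_G$, $\Delta_H$&products of $1-e^{-\alpha}$ over the positive
roots, \S\,\ref{section;induction}\\
$\e^*$&dual Euler class, \S\,\ref{subsection;twist}\\
$F$, $M$&homogeneous spaces $G/T$ and $G/H$,
\S\,\ref{section;induction}\\
$\hat H$, $\hat T$&central extensions of $H$ and $T$ by a torus,
\S\,\ref{subsection;holomorphic}\\
$i_*$&twisted $\Spin^c$-induction, \S\,\ref{subsection;twist}\\
$j_{G,!}$, $j_{H,!}$&holomorphic induction,
\S\,\ref{subsection;holomorphic}\\
$\omega_M$&orientation system, \S\,\ref{subsection;twist}\\
$s_w$&embedding of $H/T$ as the orbit of $w^{-1}T$,
\S\,\ref{subsection;fixed}\\
$W^H$&coset representatives for $W_G/W_H$, \S\,\ref{section;induction}
\end{tabular}\par}

\end{document}
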